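# Hypocoercivity without confinement from one plane wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin, Dolbeault, Mischler, Mouhot and Schmeiser showed that solutions of linear Fokker–Planck and scattering equations on the whole space decay at the rate of the heat equation. We give a short proof. We test the dual equation against one freely transported plane wave, and treat polynomial weights by one Gronwall inequality. No modified entropy, auxiliary operator or factorization is needed. We also show that the published statement omits a hypothesis that its proof uses, and that it is false without one. For the equilibria $e^{-\langle v\rangle^\alpha/\alpha}$, $\alpha\ge1$, we find exactly the weights for which it holds.

## 1. Results

Consider, for $x,v\in\mathbb R^d$,

$$
\partial_t f+v\cdot\nabla_x f=Lf,\qquad f(0)=f_0, \tag{1}
$$

where $L$ is one of the following operators:

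- **(a)** Fokker–Planck: $LF=\nabla_v\cdot\big(M\nabla_v(F/M)\big)$.
- **(b)** Scattering: $LF(v)=\int\sigma(v,v')\big(F(v')M(v)-F(v)M(v')\big)\,dv'$.

Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\|F\|_w^2=\int|F|^2w\,dv$. The hypotheses of [1] are:

- **(H1)** $M$ is a continuous radial probability density, $0<M\le c_1e^{-c_2|v|}$ with $c_1,c_2>0$, and $\nabla\sqrt M\in L^2$.
- **(H2)** $1\le\sigma\le\bar\sigma$.
- **(H3)** $\int\big(\sigma(v,v')-\sigma(v',v)\big)M(v')\,dv'=0$ for all $v$.
- **(H4)** $-\int F\,LF\,M^{-1}dv\ge\lambda_m\big\|F-M\int F\big\|_{1/M}^2$ for all real $F$, with $\lambda_m>0$.

Let $\gamma_k=\langle v\rangle^k$ for $k<\infty$ and $\gamma_\infty=1/M$. Put

$$
\mathcal N_k(f)^2=\|f\|^2_{L^2(\gamma_k\,dx\,dv)}+\int\|f(\cdot,v)\|_{L^1(dx)}^2\,\gamma_k\,dv .
$$

For $k>d$, finiteness of $\mathcal N_k(f_0)$ implies $f_0\in L^1(dx\,dv)$. By the solution of (1) we mean the usual semigroup solution in that space.

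In case (a) with finite $k$, the proof in [1] also uses the following inequality.

- **(H5)** There are a smooth weight $w\asymp\langle v\rangle^{-k}$ and $\kappa,N,R_0>0$ such that, for all real $F\in C_c^\infty$,
$$\int F\,LF\,w^{-1}dv\le\int\big(N\mathbf 1_{|v|\le R_0}-\kappa\big)F^2\,w^{-1}dv .$$

**Theorem A** ([1, Theorem 1]). *Assume (H1)–(H4) and let $k\in(d,\infty]$. In case (a) with $k<\infty$, assume also (H5). There is a constant $C$ such that, for every $f_0$ with $\mathcal N_k(f_0)<\infty$,*

$$
\|f(t)\|^2_{L^2(\gamma_k\,dx\,dv)}\le C\,(1+t)^{-d/2}\,\mathcal N_k(f_0)^2\qquad\text{for all }t\ge0. \tag{2}
$$

Hypothesis (H5) is not listed in the statement in [1]. It is invoked, with $w=\langle v\rangle^{-k}$, in the proof of [1, Corollary 8]. There it is quoted from [4], which treats potentials $-\log M$ of power growth. So Theorem A covers every case that the original proof covers. The next result shows that (H5) cannot simply be dropped.

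**Theorem B.** *In case (a), let $M=c_\alpha e^{-\langle v\rangle^\alpha/\alpha}$ with $\alpha\ge1$, and let $d<k<\infty$. Then (2) holds if and only if $k\ge d+\alpha-2$.*

These equilibria satisfy (H1), and they satisfy (H4) because log-concave probability measures have a Poincaré inequality [5]. Thus $\alpha=4$, $k=d+1$ is a counterexample to the statement as printed in [1]. The failure occurs at short times. For the Gaussian, $\alpha=2$, every $k>d$ is allowed.

### Previous proofs

The shortest proof of Theorem A that we know is the first proof in [1]. For each Fourier mode it uses the method of Dolbeault, Mouhot and Schmeiser [2], which is related to the compensating functions of Kawashima [6] (see also Duan [7]). It has three parts:

1. An abstract theorem is proved for the modified entropy $\frac12\|F\|^2+\delta\operatorname{Re}\langle AF,F\rangle$, where $A=(1+(T\Pi)^*T\Pi)^{-1}(T\Pi)^*$, $T$ is transport and $\Pi$ is the projection on $M$. Five dissipation terms are estimated and $\delta$ is tuned.
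2. The four structural hypotheses of that theorem are checked.
3. Polynomial weights are reached by operator splittings and the factorization method of [3].

The second proof in [1] combines the same entropy with Nash's inequality, for $k=\infty$.

Among later works, [8] sharpens the constants of the mode-by-mode method. Roschkowski and Gernandt [9] deduce the whole-space rate from exponential decay on the torus, for symmetric collision operators and the weight $1/M$. Cañizo, Mischler and Tassi [10] obtain finer asymptotics for particular operators with explicit solution formulas.

### What is new

Section 2 replaces parts 1 and 2 by a single identity, (8) below. The mechanism is as follows. A solution of the dual equation that loses little energy is almost constant in $v$, and is almost freely transported. But free transport multiplies the average of a constant by the characteristic function of $M$, whose modulus is less than one. So energy must be lost.

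This argument treats both operators and all frequencies at once. It uses neither the symmetry of $M$, nor the condition $\int vM=0$, nor $\nabla\sqrt M\in L^2$. Because we work with the dual equation, part 3 reduces to Gronwall's inequality. The final integration over frequencies is the same as in [1].

Comparing a damped flow with the undamped one over a time window is an idea from control theory [11]. Time windows are used in kinetic theory in [12, 13], together with space-time Poincaré or divergence inequalities, which we do not need.

To our knowledge Theorem B is also new, although an $\alpha$-dependent restriction on polynomial weights appears in [3] and is expected there to be optimal. Its proof, in Section 3, is not needed for Theorem A.

## 2. Proof of Theorem A

The constants $c,C>0$ may change from line to line. They do not depend on $t$, $\xi$ or the data.

Take $w=M$ if $k=\infty$. If $k<\infty$, take $w$ from (H5) in case (a), and $w=\langle v\rangle^{-k}$ in case (b). In all cases $w\asymp1/\gamma_k$, $w\in L^1$ and $M\le Cw$.

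The transpose of $L$ with respect to $dv$ is

$$
\text{(a)}\quad L'h=M^{-1}\nabla\cdot(M\nabla h),\qquad
\text{(b)}\quad L'h(v)=\int\sigma(v',v)\big(h(v')-h(v)\big)M(v')\,dv',
$$

where (b) uses (H3). Fix $\xi\in\mathbb R^d$ and a bounded complex function $h_0(v)$. Let $h$ solve

$$
\partial_th+i(v\cdot\xi)h=L'h,\qquad h(0)=h_0 .
$$

This is the transpose of the equation for $\hat f=\int e^{-ix\cdot\xi}f\,dx$, so

$$
\int\hat f(t,\xi,v)\,h_0(v)\,dv=\int\hat f_0(\xi,v)\,h(t,v)\,dv. \tag{3}
$$

Set $\tau=1/\langle\xi\rangle$ and $\eta=\tau\xi$, so that $\tau\le1$ and $|\eta|\le1$. We shall prove

$$
\|h(t)\|_w^2\le Ce^{-c|\eta|^2t}\,\|h_0\|_w^2. \tag{4}
$$

### Step 1. The weight $w=M$

Normalize $\|h_0\|_M=1$, and put

$$
m(t)=\int hM\,dv,\qquad D(t)=-\frac{d}{dt}\|h\|_M^2=-2\operatorname{Re}\int\bar h\,(L'h)\,M\,dv .
$$

We need three elementary bounds. First, (H4) applied to the real and imaginary parts of $Mh$ gives

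$$
\|h\|_M^2-|m|^2=\|h-m\|_M^2\le CD. \tag{5}
$$

In particular $\|h\|_M$ is nonincreasing, and $|m|\le1$.

Second, for every $\zeta\in\mathbb R^d$,

$$
\Big|\int e^{-i\zeta\cdot v}(h-m)M\,dv\Big|+\Big|\int e^{-i\zeta\cdot v}(L'h)M\,dv\Big|\le C|\zeta|\sqrt D. \tag{6}
$$

Indeed, if $\int gM=0$, then $|\int e^{-i\zeta\cdot v}gM|=|\int(e^{-i\zeta\cdot v}-1)gM|\le|\zeta|\,\|v\|_M\|g\|_M$. With (5), this bounds the first term. In case (b) it also bounds the second, because $\int(L'h)M=0$ and $\|L'h\|_M\le2\bar\sigma\|h-m\|_M$. In case (a), integrate by parts once and use $D=2\|\nabla h\|_M^2$.

Third, the characteristic function $\widehat M(\eta)=\int e^{-i\eta\cdot v}M\,dv$ satisfies

$$
1-|\widehat M(\eta)|^2=\iint\big(1-\cos(\eta\cdot(v-v'))\big)M(v)M(v')\,dv\,dv'\ge c|\eta|^2. \tag{7}
$$

To see this, restrict the integral to $|v|,|v'|\le1$ and use $1-\cos s\ge s^2/3$ for $|s|\le2$.

Now let $\varepsilon=\int_0^2D\,dt=1-\|h(2)\|_M^2$ be the energy lost by time $2$. By averaging, there is $t\in[0,1]$ with $D(t)+D(t+\tau)\le2\varepsilon$. Differentiate

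$$
s\mapsto\int e^{-i(\tau-s)\xi\cdot v}\,h(t+s)\,M\,dv .
$$

The transport term cancels. Integrating over $0\le s\le\tau$ gives

$$
\begin{aligned}
m(t+\tau)=\widehat M(\eta)\,m(t)&+\int e^{-i\eta\cdot v}\big(h(t)-m(t)\big)M\,dv\\
&+\int_0^\tau\!\!\int e^{-i(\tau-s)\xi\cdot v}\,L'h(t+s)\,M\,dv\,ds .
\end{aligned}\tag{8}
$$

By (6) and the Cauchy–Schwarz inequality, the last two terms have modulus at most $C|\eta|\sqrt\varepsilon$. Also $\|h(t+\tau)\|_M^2\ge1-\varepsilon$. Using (5) on the left and (7), (8) on the right, we obtain

$$
1-C\varepsilon\le|m(t+\tau)|^2\le|m(t+\tau)|\le1-c|\eta|^2+C|\eta|\sqrt\varepsilon .
$$

Young's inequality gives $\varepsilon\ge c|\eta|^2$, that is,

$$
\|h(2)\|_M^2\le(1-c|\eta|^2)\,\|h_0\|_M^2 .
$$

Iteration proves (4) for $w=M$.

### Step 2. Polynomial weights

For $k<\infty$ there is $c_0>0$ such that

$$
\frac d{dt}\|h\|_w^2\le-c_0\|h\|_w^2+C\|h\|_M^2. \tag{9}
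$$

In case (a), this is (H5) applied to the real and imaginary parts of $wh$, since $w\le CM$ on $\{|v|\le R_0\}$. In case (b), the inequality $2\operatorname{Re}\big(\bar a(b-a)\big)\le|b|^2-|a|^2$ and (H2) give

$$
\partial_t|h|^2\le\bar\sigma\|h\|_M^2-|h|^2,
$$

which we integrate against $w\in L^1$.

By Step 1 and $M\le Cw$, the last term of (9) is at most $Ce^{-c|\eta|^2t}\|h_0\|_w^2$. We may assume $c\le c_0/2$. Gronwall's inequality then gives (4).

### Step 3. Integration over frequencies

By (3), (4) and duality,

$$
\|\hat f(t,\xi)\|_{\gamma_k}^2\le C\exp\Big(-\frac{c|\xi|^2t}{1+|\xi|^2}\Big)\,\|\hat f_0(\xi)\|_{\gamma_k}^2 .
$$

For $|\xi|\le1$, use $|\hat f_0(\xi,v)|\le\|f_0(\cdot,v)\|_{L^1(dx)}$. For $|\xi|>1$, the exponential is at most $e^{-ct/2}$. Plancherel's theorem gives

$$
\|f(t)\|^2_{L^2(\gamma_k\,dx\,dv)}\le C\Big(\int_{|\xi|\le1}e^{-c|\xi|^2t/2}\,d\xi+e^{-ct/2}\Big)\mathcal N_k(f_0)^2\le\frac{C\,\mathcal N_k(f_0)^2}{(1+t)^{d/2}} .\qquad\blacksquare
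$$

**Remark on regularity.** In both cases $|h|\le\sup|h_0|$. In case (b), $L'$ is bounded on $L^\infty$, and the computations hold as written. In case (a), $h$ is the usual energy solution in $C_tL^2(M)\cap L^2_{t,\mathrm{loc}}H^1(M)$. It is the limit in $L^2(M)$ of the uniformly bounded solutions on large balls with zero boundary values. A cutoff in $v$ justifies the energy identity and (8). For (9), one computes on the balls, where $\bar hw/M\in H_0^1$ by (H1), and (H5) applies by density. The integrated inequality passes to the limit by dominated convergence.

## 3. Proof of Theorem B

Put $\beta=\alpha-2$ and $r=\langle v\rangle$, so that $LF=\Delta F+\nabla\cdot(r^\beta vF)$. If $w=w(r)>0$ and $|rw'|+|r^2w''|\le Cw$, direct differentiation gives

$$
Lw=r^\beta\big(rw'+(d+\beta)w\big)+O\big((1+r^\beta)r^{-2}w\big). \tag{10}
$$

### 3.1. The estimate holds if $\alpha\ge2$ and $k\ge d+\beta$

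Since $2hL'h\le L'(h^2)$ for real $h$, we have $2\int F\,LF\,w^{-1}\le\int(F/w)^2Lw$. So (H5) holds whenever $Lw\le-cw$ outside a ball.

- If $k>d+\beta$, this follows from (10) with $w=r^{-k}$.
- If $k=d+\beta$, then $\beta>0$. Take $w=r^{-k}+r^{-k-\delta}$ with $\delta=\min(1,\beta)$. Then $Lw=r^{\beta-k}\big(-\delta r^{-\delta}+O(r^{-2})\big)\le-cw$ for large $r$.

Theorem A now gives (2).

### 3.2. The estimate fails if $d<k<d+\beta$

Here $\beta>0$. At large velocities friction dominates diffusion, and we show that friction alone concentrates the solution too much.

Let $G(s,y)$, $0\le s\le1$, solve $\partial_sG=\nabla\cdot(|y|^\beta y\,G)$ with $G(0)\in C_c^\infty(\mathbb R^d\setminus\{0\})$. It is smooth and supported in a fixed annulus. The time-one flow is $y\mapsto a(y)y$, where $a(y)=(1+\beta|y|^\beta)^{-1/\beta}$, and its Jacobian is $a^{d+\beta}$. Hence

$$
\int G(1,y)^2|y|^k\,dy=\int G(0,y)^2|y|^k\,a(y)^{k-d-\beta}\,dy. \tag{11}
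$$

Fix a nonzero $\chi\in C_c^\infty(\mathbb R^d)$. For large $R$ and $0\le t\le R^{-\beta}$, define

$$
g(t,x,v)=\chi\big(x+z(v)\big)\,G(R^\beta t,v/R),\qquad z(v)=\frac v{|v|}\int_1^{|v|}s^{-\beta}\,ds .
$$

Since $|v|^\beta(v\cdot\nabla)z=v$, we have $\partial_tg+v\cdot\nabla_xg=\nabla_v\cdot(|v|^\beta v\,g)$. So $g$ solves (1) with the source term

$$
S=-\Delta_vg-\nabla_v\cdot\big((\langle v\rangle^\beta-|v|^\beta)\,v\,g\big).
$$

The first two derivatives of $z$ are bounded on $\{|v|\ge1\}$. Hence $|S|\le C_G(1+R^{\beta-1})$. Moreover $S$ is supported where $|v|\asymp R$ and $|x+z(v)|\le C$. It follows that

$$
\int_0^{R^{-\beta}}\mathcal N_k(S(t))\,dt\le C_G\,R^{(k+d)/2}\,(R^{-\beta}+R^{-1}).
$$

Suppose that (2) holds. Duhamel's formula gives

$$
\|g(R^{-\beta})\|_{L^2(\gamma_k\,dx\,dv)}\le C\,\mathcal N_k(g(0))+C\int_0^{R^{-\beta}}\mathcal N_k(S(t))\,dt .
$$

Divide by $R^{(k+d)/2}$ and let $R\to\infty$. The shift by $z(v)$ does not change any norm in $x$, so

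$$
\int G(1,y)^2|y|^k\,dy\le C\int G(0,y)^2|y|^k\,dy,
$$

with $C$ independent of $G(0)$. This contradicts (11), because $a(y)^{k-d-\beta}\to\infty$ as $|y|\to\infty$.

### 3.3. The estimate holds if $1\le\alpha<2$ and $k>d$

By Step 3, it suffices to prove (4) for $w=r^{-k}$ and $\xi\ne0$. We shall show that

$$
|h(t)|^2\le Ce^{-c|\eta|^2t}\,e^{tL'}|h_0|^2\qquad\text{and}\qquad e^{tL}w\le Cw. \tag{12}
$$

Integrating the first inequality against $w$ and using the second gives (4).

**The first inequality.** We shift velocity paths, as in Guillin and Wang [14]; a related phase cancellation appears in [15]. Let $V$ solve

$$
dV=-\langle V\rangle^\beta V\,dt+\sqrt2\,dB,\qquad V_0=v .
$$

The drift is globally Lipschitz, since $\beta<0$. By the Feynman–Kac formula, $h(1,v)=\mathbb EY$, where

$$
Y=\exp\Big(-i\xi\cdot\int_0^1V_s\,ds\Big)\,h_0(V_1).
$$

Add to the path the function $\psi(s)=6s(1-s)\,\eta/|\xi|$. This fixes both endpoints and multiplies $Y$ by $e^{-i|\eta|}$. The process $V+\psi$ solves the same equation with an extra drift, which is bounded uniformly in $v$ and $\xi$. By Girsanov's theorem, its law has a density $Z$ with respect to the law of $V$, and $\mathbb EZ^2\le C$. Therefore

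$$
(e^{-i|\eta|}-1)\,\mathbb EY=\mathbb E\big[(Y-\mathbb EY)Z\big].
$$

The Cauchy–Schwarz inequality gives $c|\eta|^2|\mathbb EY|^2\le\mathbb E|Y|^2-|\mathbb EY|^2$, that is,

$$
(1+c|\eta|^2)\,|h(1)|^2\le e^{L'}|h_0|^2 .
$$

Iterate this bound. For the remaining time $s<1$, use Jensen's inequality $|h(s)|^2\le e^{sL'}|h_0|^2$.

**The second inequality.** Choose $p>1$ and $\delta>0$ with $(p-1)|\beta|+p\delta<k-d$, and set

$$
W=r^{-k}(1+\delta t\,r^\beta)^{-p}.
$$

Then $r\partial_rW\le(p|\beta|-k)W$ and $\partial_tW\ge-p\delta r^\beta W$. Formula (10) applies uniformly in $t$, and gives

$$
(\partial_t-L)W\ge(c\,r^\beta-Cr^{-2})\,W\ge-b\,(1+t)^{-p}M
$$

for some $b>0$. The last step holds because $\beta>-2$, so the middle expression is nonnegative outside a fixed ball.

Thus $W+bM\int_0^t(1+s)^{-p}ds$ is a positive supersolution. It equals $w$ at $t=0$ and is at most $Cw$ for all $t$. The maximum principle, applied on balls exhausting $\mathbb R^d$, gives $e^{tL}w\le Cw$. This proves (12) and completes the proof of Theorem B. $\blacksquare$
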